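\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[capitalise]{cleveref}
\usepackage{enumerate}
\usepackage[margin=1.5in]{geometry}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{qst}[thm]{Question}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\makeatletter\@addtoreset{clm}{thm}\makeatother

\newcommand{\ITP}{\textnormal{ITP}}
\newcommand{\cf}{\textnormal{cf}}
\newcommand{\crt}{\textnormal{\textsc{crt}}}
\newcommand{\ran}{\textnormal{ran}}
\newcommand{\dom}{\textnormal{dom}}

\begin{document}
\title{The Super Tree Property from Strong Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper concerns the gap between strong compactness and supercompactness. A cardinal \(\kappa\) is strongly compact if every \(P_\kappa(\lambda)\) carries a \(\kappa\)-complete fine ultrafilter, and supercompact if these ultrafilters can be chosen to be normal. Normality cannot be had for free. Magidor \cite{MagidorIdentity} showed that the least strongly compact cardinal can be the least measurable cardinal, and Kimchi and Magidor extended this to the first \(n\) strongly compact cardinals for each finite \(n\) (see \cite{ApterCummings}). Under the Ultrapower Axiom, by contrast, Goldberg \cite{UA} proved that every strongly compact cardinal is supercompact or a measurable limit of supercompact cardinals. Whether the two notions are equiconsistent is an old problem going back to Solovay (see \cite{SRK}).

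The gap has a combinatorial form that makes sense at any regular cardinal. By theorems of Jech \cite{Jech} and Magidor \cite{MagidorCombinatorial}, in the terminology of Weiss \cite{Weiss}, an inaccessible cardinal is strongly compact if and only if it has the \emph{strong tree property}, and it is supercompact if and only if it has the \emph{super tree property}, ITP (see \cref{itpdef}). For this reason ITP serves as the marker of supercompactness at accessible cardinals. For example, Viale and Weiss \cite{VialeWeiss} derived \(\ITP(\omega_2)\) from the Proper Forcing Axiom, and showed that forcing this axiom by a proper iteration of the usual kind requires a supercompact cardinal.

The known results about successors of singular cardinals divide along the same line. Building on work of Magidor and Shelah \cite{MagidorShelah}, Fontanella \cite{Fontanella} proved the strong tree property at the successor of a singular limit of strongly compact cardinals. Hachtman and Sinapova \cite{HachtmanSinapova} proved ITP at the successor of a limit of \(\omega\) supercompact cardinals, and Adkisson \cite{Adkisson} treated arbitrary cofinalities. As far as we know, every previous proof that ITP holds at some cardinal, or can be forced to hold there, starts from a supercompact cardinal. This leaves open the following test case for Solovay's problem. (The wording is ours.)

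\begin{qst}\label{question}
Does the existence of sufficiently many strongly compact cardinals imply that \(\ITP\) holds at some cardinal? Does it at least imply that this is consistent?
\end{qst}

The theorems of Magidor and Kimchi--Magidor might suggest that the first part has a negative answer, and that the second must await inner model theory. In fact the outright implication is a theorem of ZFC.

\begin{thm}\label{main}
Assume there is a proper class of strongly compact cardinals.
\begin{enumerate}[(1)]
\item \(\ITP(\mu^+)\) holds for every sufficiently large limit \(\mu\) of strongly compact cardinals such that \(\cf(\mu) = \omega\).
\item There is a closed unbounded class \(C\) such that \(\ITP(\mu^+)\) holds for every singular \(\mu\in C\).
\end{enumerate}
\end{thm}

The reason is that, past the first strongly compact cardinal, the failure of normality is bounded.

\begin{thm}\label{bounded}
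Suppose \(\kappa\) is a strongly compact cardinal other than the least one. Then there is a cardinal \(\gamma\) with the following property. For every \(\lambda\geq \kappa\), there is a \(\kappa\)-complete fine ultrafilter \(\mathcal U\) on \(P_\kappa(\lambda)\) such that every choice function takes at most \(\gamma\) values on some set in \(\mathcal U\).
\end{thm}

The point is that \(\gamma\) does not depend on \(\lambda\). With \(\gamma = 1\), the conclusion would say that \(\kappa\) is supercompact. \cref{bounded} is thus a ZFC counterpart of Goldberg's theorem under the Ultrapower Axiom, in the spirit of \cite{Combinatorial}. Another recent result that replaces supercompactness by strong compactness is You's theorem \cite{You} that the GCH below a strongly compact cardinal implies the GCH.

Our method has a parallel in Goldberg's extension of Solovay's lemma to singular cardinals \cite[Section 4]{Linearity}. There one is given \(j : V\to M\) with \(j[\lambda]\in M\), and one recovers \(j[\lambda]\) inside \(M\) from a single ordinal. The proof decodes \(j[\lambda]\) using stationary partitions, factors \(j\) through extender ultrapowers, and exploits the singularity of \(\lambda\) to disregard whatever happens boundedly below \(\lambda\). We apply Solovay's decoding to embeddings for which \(j[\lambda]\) need not belong to \(M\) at all. The decoded set may then contain spurious points. We show that if \(\lambda\) is the successor of a cardinal \(\mu\) of countable cofinality, then all the spurious points come from an extender whose space is bounded below \(\mu\).

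We do not solve Solovay's problem itself, and we do not obtain ITP at \(\omega_2\) or at \(\aleph_{\omega+1}\). Nor do we know whether the words ``sufficiently large'' can be deleted from \cref{main}. It does follow that if ITP at an arbitrary cardinal has the consistency strength of a supercompact cardinal, then a proper class of strongly compact cardinals has at least that strength.

\cref{modulosection} introduces the weakening of supercompactness that appears in \cref{bounded}. In \cref{itpsection}, we show that it can replace supercompactness in the proof of ITP, and we obtain guessing models along the way. \cref{solovaysection} contains the extension of Solovay's lemma, from which \cref{bounded} and \cref{main} follow.

\section{Supercompactness modulo a cardinal}\label{modulosection}
All elementary embeddings \(j : V\to M\) in this paper have a transitive target, and we only need definable ones. We write \([A]^{\leq\gamma}\) for the set of subsets of \(A\) of cardinality at most \(\gamma\).

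\begin{defn}
Suppose \(\gamma\geq 1\) is a cardinal. A fine ultrafilter \(\mathcal U\) on \(P_\kappa(A)\) is \emph{\(\gamma\)-normal} if whenever \(f(\sigma)\in \sigma\) for \(\mathcal U\)-almost all \(\sigma\), there is some \(s\in [A]^{\leq\gamma}\) such that \(f(\sigma)\in s\) for \(\mathcal U\)-almost all \(\sigma\).

A regular uncountable cardinal \(\kappa\) is \emph{supercompact modulo \(\gamma\)} if for every set \(A\), there is a \(\kappa\)-complete \(\gamma\)-normal fine ultrafilter on \(P_\kappa(A)\).
\end{defn}

If \(\gamma < \kappa\), then a \(\kappa\)-complete \(\gamma\)-normal ultrafilter is normal. So by the Kimchi--Magidor theorem, one cannot in general take \(\gamma < \kappa\) in \cref{bounded}.

\begin{defn}
Suppose \(j : V\to M\) is an elementary embedding, \(A\) is a set, and \(\gamma\geq 1\) is a cardinal. Then
\[j[A;\gamma] = \bigcup \{j(s) : s\in [A]^{\leq\gamma}\}.\]
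\end{defn}

Thus \(j[A;1] = j[A]\). For infinite \(\gamma\), the set \(j[A;\gamma]\) consists of the points \(j(f)(\alpha)\) with \(f : \gamma\to A\) and \(\alpha < j(\gamma)\). In other words, it is the part of \(j(A)\) that lies in the range of the factor embedding from \(\text{Ult}(V,E)\) to \(M\), where \(E\) is the extender of length \(j(\gamma)\) derived from \(j\).

\begin{lma}\label{embeddings}
Suppose \(\kappa\) is regular and uncountable. The following are equivalent.
\begin{enumerate}[(1)]
\item There is a \(\kappa\)-complete \(\gamma\)-normal fine ultrafilter on \(P_\kappa(A)\).
\item There are an elementary embedding \(j : V\to M\) that is the identity on \(\kappa\) and a set \(Y\in j(P_\kappa(A))\) such that \(j[A]\subseteq Y\subseteq j[A;\gamma]\).
\end{enumerate}
Moreover, if these conditions hold for \(A\), then they hold for every set of cardinality at most \(|A|\).
\begin{proof}
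Given an ultrafilter \(\mathcal U\) as in (1), let \(j\) be its ultrapower embedding and let \(Y = [\text{id}]_\mathcal U\). Fineness says that \(j[A]\subseteq Y\). The elements of \(Y\) are represented by choice functions, so \(\gamma\)-normality says that \(Y\subseteq j[A;\gamma]\).

Given \(j\) and \(Y\) as in (2), let \(\mathcal U = \{X\subseteq P_\kappa(A) : Y\in j(X)\}\). This is a \(\kappa\)-complete fine ultrafilter. If \(f(\sigma)\in \sigma\) almost everywhere, then \(j(f)(Y)\in Y\). Hence \(j(f)(Y)\in j(s)\) for some \(s\in [A]^{\leq\gamma}\), and so \(f(\sigma)\in s\) almost everywhere.

Finally, (1) is invariant under bijections, and if \(Y\) witnesses (2) for \(A\), then \(Y\cap j(B)\) witnesses (2) for any \(B\subseteq A\).
\end{proof}
\end{lma}

The set \(Y\) in \cref{embeddings} only approximates \(j[A]\). The error disappears once all the ordinals below \(j(\gamma)\) are allowed as parameters.

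\begin{lma}\label{hull}
Suppose \(\kappa\) is supercompact modulo \(\gamma\), \(\mu\geq\max(\kappa,\gamma)\) is a cardinal, and \(\theta > \mu\) is regular. Let \(H = H(\theta)\). Then there is an elementary embedding \(j : V\to M\), equal to the identity on \(\kappa\), such that the set \(Z = j[H;\mu]\) belongs to \(M\). Moreover \(Z\prec j(H)\), \(j(\mu)\subseteq Z\), and \(|Z|^M = j(\mu)\).
\begin{proof}
Fix \(j\) and \(Y\) as in \cref{embeddings} with \(A = H\). Let
\[Z' = \bigcup\{\ran(f) : f\in Y\text{ is a function with domain }j(\mu)\}.\]
Then \(Z'\in M\). Since \(|Y|^M < j(\kappa)\leq j(\mu)\), we have \(|Z'|^M\leq j(\mu)\). We show that \(Z' = Z\).

A nonempty \(s\in [H]^{\leq \mu}\) is the range of a function \(g : \mu\to H\), and \(g\in H\) because \(\theta > \mu\) is regular. Then \(j(g)\in Y\) and \(\ran(j(g)) = j(s)\). This shows \(Z\subseteq Z'\).

Conversely, suppose \(f\in Y\) is a function with domain \(j(\mu)\). Fix \(t\in [H]^{\leq\gamma}\) with \(f\in j(t)\). Let \(s\) be the union of the ranges of those functions in \(t\) that have domain \(\mu\). Then \(s\in [H]^{\leq\mu}\) and \(\ran(f)\subseteq j(s)\). This shows \(Z'\subseteq Z\).

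Clearly \(j(\mu)\subseteq Z\). Finally, \(Z\) is the directed union of the sets \(j(s)\) where \(s\prec H\) has cardinality \(\mu\). Each of these is an elementary substructure of \(j(H)\), and therefore so is \(Z\).
\end{proof}
\end{lma}

\section{Guessing models and the super tree property}\label{itpsection}
\begin{defn}[Weiss \cite{Weiss}]\label{itpdef}
Suppose \(\nu\) is a regular uncountable cardinal and \(\lambda\geq\nu\). A \emph{\(P_\nu(\lambda)\)-list} is a sequence \(d = \langle d_x : x\in P_\nu(\lambda)\rangle\) such that \(d_x\subseteq x\) for all \(x\). The list is \emph{thin} if for a closed unbounded set of \(c\in P_\nu(\lambda)\), the set
\[\text{Lev}_c(d) = \{d_x\cap c : c\subseteq x\in P_\nu(\lambda)\}\]
has cardinality less than \(\nu\). A set \(b\subseteq \lambda\) is an \emph{ineffable branch} of \(d\) if \(\{x : d_x = b\cap x\}\) is stationary in \(P_\nu(\lambda)\).

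The principle \(\ITP(\nu)\) states that for all \(\lambda\geq\nu\), every thin \(P_\nu(\lambda)\)-list has an ineffable branch.
\end{defn}

We will obtain ITP from guessing models, a notion due to Viale and Weiss \cite{VialeWeiss,Viale}. Only the following case is needed.

\begin{defn}
Suppose \(\mu\) is an infinite cardinal, \(\theta > \mu\) is regular, and \(N\prec H(\theta)\) satisfies \(\mu\subseteq N\) and \(|N| = \mu\). A set \(X\) is \emph{approximated by \(N\)} if \(X\) is a subset of some element of \(N\), and \(X\cap x\in N\) for all \(x\in N\) with \(|x|\leq\mu\). The model \(N\) is a \emph{\(\mu^+\)-guessing model} if for every \(X\) approximated by \(N\), there is some \(b\in N\) with \(b\cap N = X\cap N\).
\end{defn}

\begin{thm}\label{guessing}
Suppose \(\kappa\) is supercompact modulo \(\gamma\). Suppose \(\mu\geq\max(\kappa,\gamma)\) is a limit of strongly compact cardinals and \(\cf(\mu) < \kappa\). Then for every regular \(\theta > \mu\), every \(p\in H(\theta)\) belongs to a \(\mu^+\)-guessing model \(N\prec H(\theta)\).
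\end{thm}

The strategy of the proof is that of Hachtman and Sinapova \cite{HachtmanSinapova}, and it goes back to Magidor and Shelah \cite{MagidorShelah}. One embedding reduces the problem to a system of width less than \(\mu\), and an ultrafilter whose completeness exceeds that width then supplies the branches. The next lemma carries out the second step. It makes no assumption about \(j\).

\begin{lma}\label{branches}
Suppose \(\eta < \nu\leq\mu\) are infinite cardinals and \(\nu\) is strongly compact. Let \(j : V\to M\) be an elementary embedding, and let \(A\) and \(X\) be sets. Assume that for each \(x\in [A]^{\leq\mu}\), there is a set \(L_x\subseteq P(x)\) such that \(|L_x|\leq \eta\) and \(X\cap j(x)\in j(L_x)\).

Then there are a set \(B\subseteq P(A)\) with \(|B|\leq\eta\) and a set \(b^*\in j(B)\) such that \(X\cap j(x) = b^*\cap j(x)\) for all \(x\in [A]^{\leq\mu}\).
\begin{proof}
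Let \(I = [A]^{\leq\mu}\). The cones \(\{y\in I : x\subseteq y\}\), for \(x\in I\), generate a \(\nu\)-complete filter on \(I\). Extend it to a \(\nu\)-complete ultrafilter \(\mathcal W\). For each \(y\in I\), fix a surjection \(\ell_y : \eta\to L_y\) and an ordinal \(\alpha_y < j(\eta)\) such that
\[X\cap j(y) = j(\ell_y)(\alpha_y).\]
Define \(b : \eta\to P(A)\) by
\[b(i) = \{a\in A : \{y\in I : a\in \ell_y(i)\}\in \mathcal W\},\]
and let \(B = \ran(b)\).

\begin{clm}\label{localclm}
For each \(x\in I\), there is some \(c\in j(B)\) with \(c\cap j(x) = X\cap j(x)\).
\end{clm}
\begin{proof}[Proof of the claim]
For \(y\in I\) containing \(x\), let \(e_y\) be the partial function from \(\eta\) to \(L_x\) given by \(e_y(i) = \ell_y(i)\cap x\), defined exactly when this set belongs to \(L_x\). There are at most \(2^\eta < \nu\) partial functions from \(\eta\) to \(L_x\). Hence there is a single \(e\) such that \(e_y = e\) for \(\mathcal W\)-almost all \(y\). By the definition of \(b\),
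\[b(i)\cap x = e(i)\quad\text{for all }i\in \dom(e).\]
Fix any \(y\supseteq x\) with \(e_y = e\). Since \(j(x)\subseteq j(y)\),
\[j(\ell_y)(\alpha_y)\cap j(x) = X\cap j(x)\in j(L_x).\]
By elementarity, it follows that \(\alpha_y\in \dom(j(e))\) and that
\[j(b)(\alpha_y)\cap j(x) = j(e)(\alpha_y) = X\cap j(x).\]
So \(c = j(b)(\alpha_y)\) is as required.
\end{proof}

Choose \(x_0\in [A]^{\leq\eta}\) such that distinct elements of \(B\) have distinct intersections with \(x_0\). Then distinct elements of \(j(B)\) have distinct intersections with \(j(x_0)\). By the claim, there is therefore a unique \(b^*\in j(B)\) with \(b^*\cap j(x_0) = X\cap j(x_0)\). Given \(x\in I\), apply the claim to \(x\cup x_0\). The resulting set \(c\) must equal \(b^*\), so \(b^*\cap j(x) = X\cap j(x)\).
\end{proof}
\end{lma}

\begin{proof}[Proof of \cref{guessing}]
Let \(H = H(\theta)\), and fix \(j : V\to M\) and \(Z = j[H;\mu]\) as in \cref{hull}. Note that \(j(p)\in Z\). By elementarity, it suffices to show that in \(M\), \(Z\) is a \(j(\mu^+)\)-guessing model.

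Suppose \(X\in M\) is approximated by \(Z\) in \(M\). Then \(X\) is a subset of an element of \(j(t)\) for some \(t\in [H]^{\leq\mu}\). Letting \(A = \bigcup t\), we have \(A\in H\) and \(X\subseteq j(A)\). Let \(I = [A]^{\leq\mu}\). For \(x\in I\), let \(w(x)\) be the least cardinality of a set \(L\subseteq P(x)\) such that \(X\cap j(x)\in j(L)\).

We first show that \(w(x) < \mu\). The set \(j(x)\) belongs to \(Z\) and has cardinality at most \(j(\mu)\) in \(M\), so \(X\cap j(x)\in Z\). Hence \(X\cap j(x)\in j(s)\) for some \(s\) with \(|s|\leq\mu\). Replacing \(s\) by \(s\cap P(x)\), we may assume \(s\subseteq P(x)\). Write \(s = \bigcup_{i < \cf(\mu)} s_i\) where each \(s_i\) has cardinality less than \(\mu\). Since \(\cf(\mu) < \kappa\) and \(j\) is the identity on \(\kappa\),
\[j(s) = \bigcup_{i < \cf(\mu)} j(s_i).\]
Thus one of the sets \(s_i\) witnesses \(w(x) < \mu\).

Next we show that \(w\) is bounded below \(\mu\). If \(x\subseteq y\) and \(L\) witnesses the value of \(w(y)\), then \(\{c\cap x : c\in L\}\) witnesses that \(w(x)\leq w(y)\). If \(w\) were unbounded below \(\mu\), it would be unbounded on some \(\cf(\mu)\) elements of \(I\). Their union \(y\) belongs to \(I\), and we would have \(w(y)\geq \mu\), which is impossible.

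Fix an infinite cardinal \(\eta < \mu\) bounding \(w\), and a strongly compact cardinal \(\nu\) with \(\eta < \nu < \mu\). Let \(B\) and \(b^*\) be given by \cref{branches}. Since \(B\subseteq P(A)\subseteq H\) and \(|B|\leq\mu\), we have \(b^*\in j(B)\subseteq Z\). Both \(b^*\) and \(X\) are subsets of \(j(A)\), and
\[Z\cap j(A) = \bigcup_{x\in I} j(x).\]
As \(b^*\) and \(X\) agree on each \(j(x)\), we conclude that \(b^*\cap Z = X\cap Z\).
\end{proof}

The passage from guessing models to ITP is standard (see \cite{VialeWeiss}). We include it for completeness.

\begin{cor}\label{itp}
Under the hypotheses of \cref{guessing}, \(\ITP(\mu^+)\) holds.
\begin{proof}
Let \(d\) be a thin \(P_{\mu^+}(\lambda)\)-list, with thinness witnessed by the closed unbounded set \(C\). Take a large regular \(\theta\) and a \(\mu^+\)-guessing model \(N\prec H(\theta)\) containing \(\langle \mu,\lambda,d,C\rangle\). Let \(y = N\cap\lambda\). Since \(\mu\subseteq N\), every element of \(N\) of cardinality at most \(\mu\) is a subset of \(N\). In particular, if \(D\in N\) is closed unbounded in \(P_{\mu^+}(\lambda)\), then \(y\) is the union of the directed family \(D\cap N\), which has cardinality at most \(\mu\). So \(y\in D\).

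We claim that \(d_y\) is approximated by \(N\). Suppose \(x\in N\) and \(|x|\leq\mu\). Choose \(c\in C\cap N\) with \(x\cap\lambda\subseteq c\). Then \(c\subseteq y\), so \(d_y\cap c\in \text{Lev}_c(d)\). The set \(\text{Lev}_c(d)\) belongs to \(N\) and has cardinality at most \(\mu\), so \(d_y\cap c\in N\). Hence \(d_y\cap x = (d_y\cap c)\cap x\in N\).

Therefore there is some \(b\in N\) with \(b\cap N = d_y\), and we may assume \(b\subseteq\lambda\). The set \(S = \{x : d_x = b\cap x\}\) belongs to \(N\). Since \(y\in S\), it meets every closed unbounded set in \(N\). By elementarity, \(S\) is stationary.
\end{proof}
\end{cor}

\section{Solovay's Lemma without Supercompactness}\label{solovaysection}
It remains to show that strongly compact cardinals are supercompact modulo something. We begin with the set that appears in Solovay's lemma.

\begin{defn}\label{solovaydef}
Suppose \(\lambda\) is a regular uncountable cardinal and \(\vec S = \langle S_\xi : \xi < \lambda\rangle\) partitions the ordinals of cofinality \(\omega\) below \(\lambda\) into stationary sets. Let \(j : V\to M\) be an elementary embedding, let \(\lambda_* = \sup j[\lambda]\), and write \(j(\vec S) = \langle T_\xi : \xi < j(\lambda)\rangle\). The \emph{Solovay set} of \(j\) and \(\vec S\) is
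\[\{\xi < j(\lambda) : M\vDash T_\xi\cap\lambda_*\text{ is stationary in }\lambda_*\}.\]
\end{defn}

The Solovay set always belongs to \(M\), where it is definable from \(\lambda_*\) and \(j(\vec S)\). Solovay \cite{Solovay} showed that it equals \(j[\lambda]\) whenever \(j[\lambda]\in M\). In general it can be larger, since a set can be stationary in \(M\) without being stationary in \(V\). We will bound it using stationary reflection in \(M\).

The next two lemmas are well known. Recall from \cite{BagariaMagidor} that a cardinal \(\delta\) is \emph{\(\omega_1\)-strongly compact} if for all \(\alpha\geq\delta\), there is a countably complete fine ultrafilter on \(P_\delta(\alpha)\). Every strongly compact cardinal has this property.

\begin{lma}\label{image}
Suppose \(h : V\to N\) is an elementary embedding, \(\alpha\) has uncountable cofinality, and \(S\) is a stationary subset of \(\alpha\) consisting of ordinals of cofinality \(\omega\). Then \(h[S]\) is stationary in \(\sup h[\alpha]\).
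\begin{proof}
Let \(C\) be closed unbounded in \(\sup h[\alpha]\). The set of limit ordinals \(\beta < \alpha\) such that \(C\cap \sup h[\beta]\) is unbounded in \(\sup h[\beta]\) is closed unbounded in \(\alpha\). Choose such a \(\beta\) in \(S\). Since \(\cf(\beta) = \omega\), we have \(h(\beta) = \sup h[\beta]\in C\).
\end{proof}
\end{lma}

\begin{lma}\label{reflection}
Suppose \(\delta\) is \(\omega_1\)-strongly compact and \(\cf(\alpha)\geq\delta\). For \(n < \omega\), let \(S_n\) be a stationary subset of \(\alpha\) consisting of ordinals of cofinality \(\omega\). Then there is an ordinal \(\eta < \alpha\) such that \(\omega < \cf(\eta) < \delta\) and \(S_n\cap\eta\) is stationary in \(\eta\) for all \(n < \omega\).
\begin{proof}
Let \(h : V\to N\) be the ultrapower by a countably complete fine ultrafilter on \(P_\delta(\alpha)\), and let \(\alpha_* = \sup h[\alpha]\). The set \([\text{id}]\cap \alpha_*\) is cofinal in \(\alpha_*\), so
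\[\omega < \cf^N(\alpha_*) < h(\delta)\leq \cf^N(h(\alpha)).\]
In particular \(\alpha_* < h(\alpha)\). By \cref{image}, each \(h(S_n)\cap\alpha_*\) is stationary in \(\alpha_*\) in \(V\), and hence in \(N\). Thus \(\alpha_*\) witnesses the conclusion in \(N\) for \(h(\langle S_n : n < \omega\rangle) = \langle h(S_n) : n < \omega\rangle\). The lemma follows by elementarity.
\end{proof}
\end{lma}

The following theorem is the heart of the paper.

\begin{thm}\label{solovay}
Suppose \(\delta\) is \(\omega_1\)-strongly compact, \(\mu > \delta\) is a cardinal of cofinality \(\omega\), and \(\lambda = \mu^+\). Let \(j : V\to M\) be an elementary embedding such that \(\crt(j) > \delta\) and \(M\) is closed under \(\omega\)-sequences. Let \(\vec S\) be as in \cref{solovaydef}, and let \(Y\) be the Solovay set of \(j\) and \(\vec S\). Then \(|Y|^M\leq\cf^M(\sup j[\lambda])\), and there is a cardinal \(\gamma < \mu\) such that
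\[j[\lambda]\subseteq Y\subseteq j[\lambda;\gamma].\]
\begin{proof}
We use the notation of \cref{solovaydef}. For \(\xi < \lambda\), the set \(T_{j(\xi)} = j(S_\xi)\) contains \(j[S_\xi]\). So by \cref{image}, \(T_{j(\xi)}\cap\lambda_*\) is stationary in \(\lambda_*\) in \(V\), and hence in \(M\). This shows that \(j[\lambda]\subseteq Y\).

In \(M\), fix a closed unbounded subset of \(\lambda_*\) of order type \(\cf^M(\lambda_*)\). The sets \(T_\xi\) for \(\xi\in Y\) are pairwise disjoint and all of them meet this set. Hence \(|Y|^M\leq\cf^M(\lambda_*)\).

The upper bound on \(Y\) comes from the following claim.

\begin{clm}\label{countableclm}
For every sequence \(\langle \xi_n : n < \omega\rangle\) of elements of \(Y\), there is a set \(s\subseteq\lambda\) such that \(|s| < \mu\) and \(\xi_n\in j(s)\) for all \(n < \omega\).
\end{clm}
\begin{proof}[Proof of the claim]
Define a function \(R\) on \(\lambda\) as follows. If \(\omega < \cf(\eta) < \delta\), let
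\[R(\eta) = \{\xi < \lambda : S_\xi\cap\eta\text{ is stationary in }\eta\}.\]
Otherwise let \(R(\eta) = \emptyset\). Since the sets \(S_\xi\) are pairwise disjoint, \(|R(\eta)| < \delta\) for all \(\eta < \lambda\).

The sequence \(\langle \xi_n : n < \omega\rangle\) belongs to \(M\). Since \(j(\delta) = \delta\), the cardinal \(\delta\) is \(\omega_1\)-strongly compact in \(M\). Moreover
\[\cf^M(\lambda_*)\geq\cf(\lambda_*) = \lambda > \delta.\]
We may therefore apply \cref{reflection} in \(M\) to the stationary sets \(T_{\xi_n}\cap\lambda_*\). This yields an ordinal \(\eta_* < \lambda_*\) such that
\[\{\xi_n : n < \omega\}\subseteq j(R)(\eta_*).\]

Because \(\eta_*\) is strictly below \(\lambda_*\), there is some \(\beta < \lambda\) with \(\eta_* < j(\beta)\). Now \(|\beta|\leq\mu\) and \(\cf(\mu) = \omega\), so we can write \(\beta = \bigcup_{m < \omega} a_m\) where each \(a_m\) has cardinality less than \(\mu\). Then \(j(\beta) = \bigcup_{m < \omega} j(a_m)\). Fix \(m\) with \(\eta_*\in j(a_m)\), and let
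\[s = \bigcup_{\eta\in a_m} R(\eta).\]
Then \(|s|\leq |a_m|\cdot\delta < \mu\), and \(j(R)(\eta_*)\subseteq j(s)\) by elementarity.
\end{proof}

Let \(\langle\mu_n : n < \omega\rangle\) be a sequence of infinite cardinals below \(\mu\) that is cofinal in \(\mu\). Assume towards a contradiction that for each \(n < \omega\), there is a point
\[\xi_n\in Y\setminus j[\lambda;\mu_n].\]
Let \(s\) be given by the claim, and choose \(n\) with \(|s|\leq\mu_n\). Then \(\xi_n\in j(s)\subseteq j[\lambda;\mu_n]\), a contradiction. Hence \(Y\subseteq j[\lambda;\mu_n]\) for some \(n\), and we may take \(\gamma = \mu_n\).
\end{proof}
\end{thm}

The cardinal \(\gamma\) in \cref{solovay} depends on \(\mu\) and \(j\). But it is smaller than \(\mu\), and this allows us to remove the dependence by a closure argument. The result is a slight strengthening of \cref{bounded}.

\begin{thm}\label{modulo}
Suppose \(\kappa\) is strongly compact and some cardinal \(\delta < \kappa\) is \(\omega_1\)-strongly compact. Then \(\kappa\) is supercompact modulo some cardinal.
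\begin{proof}
Assume not. By the last part of \cref{embeddings}, for each cardinal \(\gamma\geq 1\) there is a least cardinal \(F(\gamma)\) such that \(P_\kappa(F(\gamma))\) carries no \(\kappa\)-complete \(\gamma\)-normal fine ultrafilter. Define
\[\mu_0 = \kappa,\qquad \mu_{n+1} = \max(\mu_n,F(\mu_n))^+.\]
Let \(\mu = \sup_{n < \omega}\mu_n\) and \(\lambda = \mu^+\).

Let \(j : V\to M\) be the ultrapower by a \(\kappa\)-complete fine ultrafilter on \(P_\kappa(\lambda)\). Then \(\crt(j)\geq\kappa > \delta\), and \(M\) is closed under \(\omega\)-sequences. Since \([\text{id}]\cap\sup j[\lambda]\) is cofinal in \(\sup j[\lambda]\), we have
\[\cf^M(\sup j[\lambda]) < j(\kappa).\]
By \cref{solovay}, there are a set \(Y\in j(P_\kappa(\lambda))\) and some \(n < \omega\) such that \(j[\lambda]\subseteq Y\subseteq j[\lambda;\mu_n]\). By \cref{embeddings}, it follows that \(P_\kappa(A)\) carries a \(\kappa\)-complete \(\mu_n\)-normal fine ultrafilter whenever \(|A|\leq\lambda\). Since \(F(\mu_n) < \lambda\), this contradicts the definition of \(F\).
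\end{proof}
\end{thm}

Combining this with the results of \cref{itpsection}, we obtain the following.

\begin{cor}\label{final}
Suppose \(\kappa\) is a strongly compact cardinal other than the least one. Then there is a cardinal \(\gamma(\kappa)\geq\kappa\) with the following property. If \(\mu\geq\gamma(\kappa)\) is a limit of strongly compact cardinals and \(\cf(\mu) < \kappa\), then \(\ITP(\mu^+)\) holds, and for every regular \(\theta > \mu\), every element of \(H(\theta)\) belongs to a \(\mu^+\)-guessing model.
\begin{proof}
By \cref{modulo}, there is a least cardinal \(\gamma(\kappa)\geq\kappa\) modulo which \(\kappa\) is supercompact. Now apply \cref{guessing} and \cref{itp}.
\end{proof}
\end{cor}

\begin{proof}[Proof of \cref{main}]
For (1), apply \cref{final} to the second strongly compact cardinal.

For (2), let \(C\) be the class of limits \(\mu\) of strongly compact cardinals such that \(\gamma(\kappa) < \mu\) for every strongly compact \(\kappa < \mu\) other than the least one. Since there is a proper class of strongly compact cardinals, \(C\) is closed and unbounded. Suppose \(\mu\in C\) is singular. Choose a strongly compact cardinal \(\kappa\), other than the least one, with \(\cf(\mu) < \kappa < \mu\). Then \(\gamma(\kappa) < \mu\), so \(\ITP(\mu^+)\) holds by \cref{final}.
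\end{proof}

\begin{thebibliography}{99}

\bibitem{MagidorIdentity}
Menachem Magidor.
\newblock How large is the first strongly compact cardinal? or A study on identity crises.
\newblock {\em Ann. Math. Logic}, 10(1):33--57, 1976.

\bibitem{ApterCummings}
Arthur~W. Apter and James Cummings.
\newblock Identity crises and strong compactness.
\newblock {\em J. Symb. Log.}, 65(4):1895--1910, 2000.

\bibitem{UA}
Gabriel Goldberg.
\newblock {\em The Ultrapower Axiom}.
\newblock De Gruyter Series in Logic and Its Applications, vol.~10, 2022.

\bibitem{SRK}
Robert~M. Solovay, William~N. Reinhardt, and Akihiro Kanamori.
\newblock Strong axioms of infinity and elementary embeddings.
\newblock {\em Ann. Math. Logic}, 13(1):73--116, 1978.

\bibitem{Jech}
Thomas Jech.
\newblock Some combinatorial problems concerning uncountable cardinals.
\newblock {\em Ann. Math. Logic}, 5:165--198, 1973.

\bibitem{MagidorCombinatorial}
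Menachem Magidor.
\newblock Combinatorial characterization of supercompact cardinals.
\newblock {\em Proc. Amer. Math. Soc.}, 42:279--285, 1974.

\bibitem{Weiss}
Christoph Wei\ss.
\newblock The combinatorial essence of supercompactness.
\newblock {\em Ann. Pure Appl. Logic}, 163(11):1710--1717, 2012.

\bibitem{VialeWeiss}
Matteo Viale and Christoph Wei\ss.
\newblock On the consistency strength of the proper forcing axiom.
\newblock {\em Adv. Math.}, 228(5):2672--2687, 2011.

\bibitem{MagidorShelah}
Menachem Magidor and Saharon Shelah.
\newblock The tree property at successors of singular cardinals.
\newblock {\em Arch. Math. Logic}, 35:385--404, 1996.

\bibitem{Fontanella}
Laura Fontanella.
\newblock The strong tree property at successors of singular cardinals.
\newblock {\em J. Symb. Log.}, 79(1):193--207, 2014.

\bibitem{HachtmanSinapova}
Sherwood Hachtman and Dima Sinapova.
\newblock The super tree property at the successor of a singular.
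\newblock {\em Israel J. Math.}, 236:473--500, 2020.

\bibitem{Adkisson}
William Adkisson.
\newblock The strong and super tree properties at successors of singular cardinals.
\newblock {\em J. Symb. Log.}, 89, 2024.

\bibitem{Combinatorial}
Gabriel Goldberg.
\newblock Some combinatorial properties of Ultimate \(L\) and \(V\).
\newblock arXiv:2007.04812, 2020.

\bibitem{You}
Zhixing You.
\newblock The generalized continuum hypothesis above a strongly compact cardinal.
\newblock arXiv:2610.07537, 2026.

\bibitem{Linearity}
Gabriel Goldberg.
\newblock The linearity of the Mitchell order.
\newblock arXiv preprint, 2017.

\bibitem{Viale}
Matteo Viale.
\newblock Guessing models and generalized Laver diamond.
\newblock {\em Ann. Pure Appl. Logic}, 163(11):1660--1678, 2012.

\bibitem{Solovay}
Robert~M. Solovay.
\newblock Strongly compact cardinals and the GCH.
\newblock In {\em Proceedings of the Tarski Symposium}, Proc. Sympos. Pure Math., vol.~25, pages 365--372, 1974.

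\bibitem{BagariaMagidor}
Joan Bagaria and Menachem Magidor.
\newblock On \(\omega_1\)-strongly compact cardinals.
\newblock {\em J. Symb. Log.}, 79(1):266--278, 2014.

\end{thebibliography}

\end{document}
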